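\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{itheorem}{Theorem}
\newtheorem{iconjecture}[itheorem]{Conjecture}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\far}{far}
\newcommand{\startproblem}{\smallskip\noindent$\blacktriangleright$\,\,}

\begin{document}

\title[Elementary 4-polytopes]{Elementary 4-polytopes:\\ a classification and a Steinitz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
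A polytope is elementary if its toric $g$-polynomial has degree at most one. The simplicial elementary polytopes of dimension at least four are the stacked ones, and Kalai asked for a description of all the others.

We answer this question in dimension four. The elementary $4$-polytopes are exactly those generated from pyramids over $3$-polytopes by duality, by gluing along tetrahedra, and by folding a facet along a triangle. The proof applies to all strongly regular cell decompositions of the $3$-sphere, and shows that every such sphere with $g_2=0$ is the boundary of a convex polytope.
\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Introduction}
We start from two problems, one enumerative and one geometric.

\startproblem Let $P$ be a $d$-polytope with $f_i$ faces of dimension $i$, and let $f_{ij}$ be the number of incident pairs of an $i$-face and a $j$-face. The quadratic coefficient of the toric $g$-polynomial \cite{Stanley} of $P$ is
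\[
g_2(P)=f_1+f_{02}-3f_2-df_0+\binom{d+1}{2}.
\]
Kalai \cite{Kalai87} proved that $g_2(P)\ge0$, and $P$ is called \emph{elementary} when equality holds. Every $3$-polytope is elementary. For $d\geq4$, a simplicial polytope is elementary exactly when it is stacked. Without simpliciality the equality case has remained open; see \cite[Section~4.3]{Kalai94}, \cite{PW} and \cite{NP}.

\begin{problem}\label{prob:elementary}
Classify the elementary polytopes.
\end{problem}

\startproblem By Steinitz's theorem \cite{Steinitz}, every regular cell decomposition of the $2$-sphere in which cells intersect in cells is the boundary of a $3$-polytope. One dimension higher this fails, and realizability becomes as hard as solving arbitrary real polynomial systems \cite{RG}.

\begin{problem}\label{prob:steinitz}
Find a combinatorial condition under which Steinitz's theorem persists for $3$-spheres.
\end{problem}

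We solve Problem~\ref{prob:elementary} for $d=4$, the first open case. The same argument answers Problem~\ref{prob:steinitz}, with the condition $g_2=0$. We do not solve Problem~\ref{prob:elementary} for $d\ge5$.

The rest of this section states the results and places them in context. Section~\ref{sec:spheres} collects the basic properties of our operations. Section~\ref{sec:count} proves the inequality on which the paper rests, Section~\ref{sec:tight} draws its structural consequences, and Section~\ref{sec:real} constructs the polytopes.

\subsection{The main notions and results}
Throughout, a \emph{sphere} is a regular CW decomposition of $S^3$ in which any two closed cells are disjoint or intersect in a cell. Boundary complexes of $4$-polytopes are examples. The cells are called faces, and the $3$-cells facets. Euler's formula, applied to the sphere and to each facet, turns the expression for $g_2$ into
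\begin{equation}\label{eq:g2}
g_2(P)=f_{03}-3(f_0+f_3)+10.
\end{equation}
We call a sphere \emph{tight} if $g_2(P)=0$. By \eqref{eq:g2}, a sphere and its dual have the same $g_2$, and the pyramid over any $3$-polytope is tight. Here are two more ways to produce tight spheres.

\begin{definition}\label{def:fold}
A \emph{cut triangle} of a sphere is a set $t$ of three vertices that lies in exactly one facet $B$, while each pair in $t$ lies in at least two facets. The triangle spanned by $t$ then divides $B$ into two $3$-polytopes (Lemma~\ref{lem:fold}). The \emph{folding} along $t$ is the sphere in which $B$ is replaced by these two parts.
\end{definition}

\begin{definition}\label{def:glue}
Let $P_1$ and $P_2$ be spheres that share a tetrahedral facet $T$ and no vertex outside it. Each triangle of $T$ lies in one further facet of $P_1$ and one of $P_2$. List the vertex sets of all facets of $P_1$ and $P_2$ except $T$. Choose any subset of the four triangles, and replace the two facets on each chosen triangle by their union. A sphere with the resulting list of facets is a \emph{gluing} of $P_1$ and $P_2$.
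\end{definition}

If no triangle is chosen, this is the usual connected sum. Geometrically, the chosen pairs of facets become coplanar.

\begin{itheorem}\label{thm:class}
A $4$-polytope is elementary if and only if its boundary can be obtained from pyramids over $3$-polytopes by finitely many dualizations, gluings and foldings. Every sphere obtained in this way is the boundary of a $4$-polytope.
\end{itheorem}

Thus the description is purely combinatorial: no step requires a check of realizability. The proof does not need convexity as a hypothesis, and so it also gives the following.

\begin{itheorem}\label{thm:steinitz}
Every sphere with $g_2=0$ is combinatorially equivalent to the boundary of a convex $4$-polytope. It has a realization at which the $f_{03}$ equations expressing the vertex--facet incidences have linearly independent differentials.
\end{itheorem}

Theorem~\ref{thm:steinitz} fails for $g_2=2$. Werner's sphere with $(f_0,f_1,f_2,f_3)=(12,40,40,12)$ and $f_{02}=120$ has $g_2=2$, and Brinkmann and Ziegler \cite{BZ} showed that it is not polytopal. We do not know what happens for $g_2=1$.

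Both operations make sense in every dimension, and we expect the same answer there.

\begin{iconjecture}
For $d\ge5$, the elementary $d$-polytopes are generated from $(d-3)$-fold pyramids over $3$-polytopes by duality, by gluing along simplex facets, and by folding facets along $(d-2)$-simplices.
\end{iconjecture}

\subsection{Lower bound theorems}

\subsubsection{The simplicial case}
For simplicial $3$-spheres, the inequality $g_2\ge0$ and its equality case are due to Walkup \cite{Walkup}. In higher dimensions they are due to Barnette \cite{Barnette} and Kalai \cite{Kalai87}. Later work treats $g_2=1$ \cite{NN}, $g_k=0$ \cite{MN} and $g_k=1$ \cite{NZ}. All of these classifications concern simplicial objects.

\subsubsection{The general case}
Non-simplicial elementary polytopes are far more varied. In dimension four they include all pyramids, the duals of stacked polytopes and the hypersimplex. Paffenholz and Werner \cite{PW} constructed infinitely many that are both $2$-simple and $2$-simplicial. Their pseudo-stacking operation includes gluing with a simplex as a special case.

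Kalai derived $g_2\geq 0$ from Whiteley's rigidity theorem \cite{Whiteley}, which requires a convex realization. The spheres that occur in our induction are not known in advance to have one. We therefore replace rigidity by a count (Proposition~\ref{prop:mono}). It follows the vertex-by-vertex pattern of the proofs of Barnette and Whiteley. As a first step it yields $g_2\ge0$ for spheres, which Ziegler \cite{Ziegler} listed as open. What we need is the finer information it gives when $g_2=0$.

\subsection{The degree of point configurations}
Nill and Padrol \cite{NP} define the degree of a point configuration as the largest codimension of an interior face. For the vertex set of a polytope, this is the largest degree of the $h$-polynomial of a triangulation, and it bounds the degree of the $g$-polynomial from above. They classify the configurations of degree one, and present this as a tractable counterpart of Problem~\ref{prob:elementary}.

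In dimension four, the polytopes on their list are certain pyramids and the prism over a tetrahedron, which is dual to a gluing of two simplices. Theorem~\ref{thm:class} describes the whole class of which these are the first members.

\subsection{Steinitz's theorem}
Folding is the analogue of dividing a face of a $3$-polytope by a diagonal. In this sense Theorem~\ref{thm:class} parallels the inductive constructions of $3$-polytopes and $3$-connected graphs by Steinitz \cite{Steinitz}, Tutte \cite{Tutte}, and Barnette and Gr\"unbaum \cite{BG}. Gluing after a projective transformation is standard \cite{RG}. The Jacobian of the incidence equations is studied by Rastanawi, Sinn and Ziegler \cite{RSZ}.

\section{Foldings and gluings}\label{sec:spheres}

In this section we check that the two operations behave as announced, and we explain how to recognize them.

\subsection{Notation}
We use the following standard facts about spheres; see \cite[Section~1]{BZ} and \cite[Section~4.7]{OM}.
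\begin{itemize}
\item Every sphere is piecewise linear and has a dual sphere.
\item Every facet and every vertex figure is combinatorially a $3$-polytope. Each $2$-face lies in two facets, and each edge in at least three. In particular, two vertices with three common facets span an edge.
\item Every face is the intersection of the facets containing it, and it contains each face whose vertices it contains. A sphere is determined by the vertex sets of its facets.
\end{itemize}
We write $|G|$ for the number of vertices of a face $G$, and $\st(a)$ for the set of facets containing a vertex $a$. The vertex $a$ is \emph{simple} if $\st(a)$ has four elements. The \emph{size} of $P$ is $n(P):=f_0+f_3$. Every sphere has at least five vertices and five facets.

\subsection{Foldings}

\begin{lemma}\label{lem:fold}
Let $t$ be a cut triangle in the facet $B$ of a sphere $P$.
\begin{enumerate}[(i)]
\item Deleting $t$ from the graph of $B$ leaves exactly two components $C_1,C_2$. In every convex realization of $B$ they lie on opposite sides of the plane through $t$.
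\item Replacing $B$ by two facets with vertex sets $C_1\cup t$ and $C_2\cup t$ gives a sphere that subdivides $P$ and has the same $g_2$. Its only new edges are sides of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize $B$ as a convex polytope. Each side of $\conv t$ lies in a proper face of $B$, but $t$ does not. Hence the plane through $t$ meets the interior of $B$ and intersects $B$ exactly in $\conv t$. Each side is an edge or a diagonal of a $2$-face, so no edge of $B$ crosses the plane. The vertices of a polytope in an open halfspace induce a connected graph. This proves (i).

Cut $B$ along the plane into $B_1$ and $B_2$, which divides up to three $2$-faces along a diagonal. Any two faces of the $B_i$ are disjoint or meet in a face. If $K$ is a cell not contained in $B$, then $K\cap B$ is a face of $B$, so $K\cap B_i$ is a face of $B_i$. Two distinct such cells cannot meet in a divided $2$-face, because a $2$-face lies in only two facets. So the result is a sphere. It has one more facet and three more incidences, and \eqref{eq:g2} is unchanged.
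\end{proof}

\begin{lemma}\label{lem:recognize}
Let $F$ and $B$ be facets of a sphere $P$ that meet in a triangle $t$. Let $P'$ be a sphere with the same vertices and facets as $P$, except that $F$ and $B$ are replaced by $F\cup B$. If every edge of $P'$ is an edge of $P$, then $P$ is the folding of $P'$ along $t$.
\end{lemma}

\begin{proof}
In $P$, the triangle $t$ lies only in $F$ and $B$, and each of its sides lies in a third facet. So $t$ is a cut triangle of $P'$. Every edge of the facet $F\cup B$ lies in $F$ or in $B$. Therefore the vertices of $F$ outside $t$ and those of $B$ outside $t$ are the two components of Lemma~\ref{lem:fold}.
\end{proof}

\subsection{Gluings}
Let $P$ be a gluing of $P_1$ and $P_2$ with $s$ chosen triangles. Then $f_0(P_1)+f_0(P_2)=f_0(P)+4$, and
\begin{equation}\label{eq:size}
n(P_1)+n(P_2)=n(P)+6+s .
\end{equation}
The sum of the two values of $f_{03}$ is $f_{03}(P)+8+3s$. Hence
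\begin{equation}\label{eq:add}
g_2(P)=g_2(P_1)+g_2(P_2).
\end{equation}

A \emph{missing tetrahedron} is a set of four vertices that lies in no facet, although each of its triples does.

\begin{lemma}\label{lem:missing}
If a sphere $P$ has a missing tetrahedron, then it is a gluing of two spheres $P_1,P_2$ with $f_0(P_i)<f_0(P)$ and $n(P_i)\le n(P)$. If $P$ has no simple vertex, then $n(P_i)<n(P)$.
\end{lemma}

\begin{proof}
Let $T$ be the missing tetrahedron, with triples $t_1,\dots,t_4$, and choose facets $H_i\supset t_i$. They are distinct, so each pair in $T$ lies in at least two facets.

Suppose that $t_i$ lies in a $2$-face $R$. For $j\neq i$, the facet $H_j$ contains two vertices of $t_i$ but not the third, so these two span an edge of $R$. Hence $R$ is a triangle with vertex set $t_i$. If $t_i$ lies in no $2$-face, it is a cut triangle. We fold along the cut triangles among the $t_i$, one after another. This is possible because they lie in different facets.

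The boundary of a tetrahedron on $T$ is now a subcomplex. By Alexander's theorem it divides $S^3$ into two balls. Close each ball with a new facet $T$. An old cell contains only a proper subset of the vertices of $T$, and it meets the new facet in the face that they span. So we obtain two spheres $P_1,P_2$. The sphere $P$ is their gluing, where the chosen triangles are those along which we folded.

Since $f_0(P_2)\ge5$ we have $f_0(P_1)<f_0(P)$. Since $n(P_2)\ge10$ and $s\le4$, equation \eqref{eq:size} gives $n(P_1)\le n(P)$. Equality forces $P_2$ to have five vertices and five facets, and then its vertex outside $T$ is a simple vertex of $P$. The same holds with the indices exchanged.
\end{proof}

\section{Counting edges}\label{sec:count}

The aim of this section is Proposition~\ref{prop:mono}, which says that part of a sphere cannot have a larger surplus of edges than the whole.

For a complex $Z$, let $e(Z)$ be its number of edges after every $2$-face has been triangulated by diagonals. This function satisfies inclusion--exclusion. For a single face $G$ it equals $0$ if $G$ is a vertex, $2|G|-3$ if $G$ has dimension $1$ or $2$, and $3|G|-6$ if $G$ is a facet. For a sphere, $g_2(P)=e(P)-4f_0+10$.

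\subsection{Families of faces of a 3-polytope}
Let $Q$ be a convex $3$-polytope, and let $\cG$ be a finite family of nonempty proper faces of $Q$. Vertices and edges may be repeated in $\cG$, but $2$-faces may not. A vertex of $Q$ is \emph{light} if it lies in exactly one member of $\cG$, and \emph{heavy} if it lies in at least two. If there are $l$ light and $h$ heavy vertices, we put
\[
\gamma(\cG):=2l+3h-e\Bigl(\bigcup\cG\Bigr)-6 .
\]

Let $h_G$ be the number of heavy vertices of a member $G$. Whenever $h_G\ge2$, triangulate the convex hull of these vertices without adding new ones. This uses $2h_G-3$ segments. All these segments together form a simple graph $\Theta$ on the heavy vertices, drawn on $\partial Q$ without crossings.

\begin{lemma}\label{lem:planar}
\leavevmode
\begin{enumerate}[(i)]
\item If $h\ge3$, then $\gamma(\cG)\ge0$. If equality holds, then $\Theta$ has $3h-6$ edges, and every member is a single heavy vertex or contains at least two heavy vertices.
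\item If $\gamma(\cG)<0$ and $a$ is heavy, then every member with at least two vertices contains $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair of vertices lying in $k\ge2$ members is an edge of $Q$ with two heavy ends, and it is used in the triangulation of each of these members. It is therefore counted $k$ times both in $\sum_G e(G)$ and in $\sum_{h_G\ge2}(2h_G-3)$. No other pair is counted more than once in either sum. Writing $|\Theta|$ for the number of edges of $\Theta$, we get
\[
e\Bigl(\bigcup\cG\Bigr)-|\Theta|=\sum_{|G|\ge2}(2|G|-3)-\sum_{h_G\ge2}(2h_G-3).
\]
Let $l_0$ be the number of members that consist of a single light vertex. Each light vertex lies in just one member, so
\begin{equation}\label{eq:gamma}
\gamma(\cG)=\bigl(3h-6-|\Theta|\bigr)+2l_0+\sum_{|G|\ge2,\ h_G\le1}(3-2h_G).
\end{equation}
For $h\ge3$ the first term is nonnegative by planarity, which proves (i).

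In (ii) we thus have $h\in\{1,2\}$. Suppose that a member with at least two vertices avoids $a$. If $h=1$, the first term of \eqref{eq:gamma} is $-3$ and this member contributes $3$. If $h=2$, the first term is at least $-1$ and this member contributes at least $1$. Both cases contradict $\gamma(\cG)<0$.
\end{proof}

\subsection{Sets of facets}
Let $X$ be a set of facets of a sphere $P$, and let $d_X(x)$ be the number of those that contain the vertex $x$. Put $\psi(0)=0$, $\psi(1)=3$ and $\psi(k)=4$ for $k\ge2$, and define
\[
\sigma(X):=e\Bigl(\bigcup X\Bigr)-\sum_x\psi\bigl(d_X(x)\bigr)+10 .
\]
For the set of all facets, $\sigma$ equals $g_2(P)$. The weights come from rigidity: in a convex polytope, a vertex lying in only one facet of $X$ can move orthogonally to it without changing any edge length to first order. We will not use this interpretation.

For a face $G$ containing a vertex $a$, let $G/a$ be the corresponding face of the vertex figure at $a$.

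\begin{lemma}\label{lem:sigma}
\leavevmode
\begin{enumerate}[(i)]
\item Let $H\notin X$ be a facet, and let $\cG$ be the family of nonempty faces $H\cap K$ with $K\in X$. Then $\sigma(X\cup\{H\})-\sigma(X)=\gamma(\cG)$.
\item Let $Y\subset\st(a)$ have at least two elements, and let $Y/a$ be the family of faces $H/a$ with $H\in Y$. Then $\sigma(Y)=-\gamma(Y/a)$. In particular, $\sigma(\st(a))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Adding $H$ increases $e$ by $3|H|-6-e(\bigcup\cG)$. It increases the sum of the weights by $3(|H|-l-h)+l$. The difference is $\gamma(\cG)$.

(ii) Call a vertex \emph{far} if it is neither $a$ nor adjacent to $a$, and let $\far(G)$ be the number of far vertices of $G$. For every face $G\ni a$, the values of $e$ listed above give
\[
e(G)=e(G/a)+|G/a|+\dim G\cdot\far(G).
\]
We apply inclusion--exclusion over the facets in $Y$. A far vertex $x$ lies in at most two facets through $a$, and two such facets meet in a $2$-face. So $x$ contributes $0$, $3$ or $3+3-2$, which is $\psi(d_Y(x))$ in each case. If $Y/a$ has $l$ light and $h$ heavy vertices, we obtain
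\[
e\Bigl(\bigcup Y\Bigr)=e\Bigl(\bigcup Y/a\Bigr)+l+h+\sum_{x\text{ far}}\psi(d_Y(x)).
\]
The neighbors of $a$ have total weight $3l+4h$, and $a$ has weight $4$. Hence $\sigma(Y)=e(\bigcup Y/a)-2l-3h+6=-\gamma(Y/a)$. For $Y=\st(a)$ we have $l=0$ and $e(\bigcup Y/a)=3h-6$.
\end{proof}

\begin{proposition}\label{prop:mono}
If $X\supset\st(v)$ for some vertex $v$, then $\sigma(X)\le g_2(P)$.
\end{proposition}

\begin{proof}
Choose $X'\supset X$ maximal under inclusion with $\sigma(X')\ge\sigma(X)$. We show that $X'$ contains every facet. Suppose not. The graph of $P$ is connected, so there is an edge $ca$ with $\st(c)\subset X'$ and $\st(a)\not\subset X'$. The set $Y:=X'\cap\st(a)$ contains all facets around this edge.

Let $H\in\st(a)\setminus X'$. By maximality and Lemma~\ref{lem:sigma}(i), the family of faces $H\cap K$ with $K\in X'$ has $\gamma<0$. The vertex $a$ is heavy for this family. By Lemma~\ref{lem:planar}(ii), every $K\in X'$ that shares two vertices with $H$ belongs to $Y$.

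It follows that $\bigcup X'$ and $\bigcup\st(a)$ intersect in $\bigcup Y$ together with some vertices. So adding the facets of $\st(a)\setminus Y$ increases $e$ by the same amount, whether we add them to $X'$ or to $Y$. As $\psi$ is concave, the weights increase at most as much in the first case as in the second. Therefore
\[
\sigma(X'\cup\st(a))-\sigma(X')\ \ge\ \sigma(\st(a))-\sigma(Y)\ =\ \gamma(Y/a).
\]
In the vertex figure at $a$, the family $Y/a$ contains all $2$-faces at the vertex corresponding to $ca$. This vertex and all its neighbors are heavy. So $\gamma(Y/a)\ge0$ by Lemma~\ref{lem:planar}(i), contradicting the maximality of $X'$.
\end{proof}

Taking $X=\st(v)$, and then using \eqref{eq:add}, we obtain:

\begin{corollary}\label{cor:nonneg}
Every sphere has $g_2\ge0$. If a gluing of $P_1$ and $P_2$ is tight, then so are $P_1$ and $P_2$.
\end{corollary}

\section{The structure of tight spheres}\label{sec:tight}

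Call a sphere \emph{constructible} if it arises from pyramids over $3$-polytopes by dualizations, gluings and foldings. In this section we prove that every tight sphere is constructible.

\subsection{A vertex and a facet}
Let $a$ be a vertex and $B$ a facet not containing it. An \emph{anchor} of the pair $(a,B)$ is a vertex of $B$ that lies in at least two facets through $a$. For instance, every neighbor of $a$ in $B$ is an anchor. The anchors are the heavy vertices of the family of nonempty faces $B\cap H$ with $H\in\st(a)$. We fix a convex realization of $B$ and write $\Theta$ for the graph of this family.

\begin{lemma}\label{lem:anchors}
Let $P$ be tight, and suppose that $(a,B)$ has $h\ge3$ anchors.
\begin{enumerate}[(i)]
\item The graph $\Theta$ has $3h-6$ edges. Every facet through $a$ that meets $B$ either contains two anchors or meets $B$ in a single vertex, which is an anchor.
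\item If $h\ge4$, then $P$ is a pyramid or has a missing tetrahedron.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sigma} and Proposition~\ref{prop:mono}, the family has
\[
\gamma=\sigma(\st(a)\cup\{B\})\le g_2(P)=0 .
\]
So equality holds in Lemma~\ref{lem:planar}(i), which gives (i).

For (ii), assume that there is no missing tetrahedron. By (i), every region of $\Theta$ on $\partial B$ is bounded by three edges. Let $x_1,x_2,x_3$ be the corners of a region. They lie in $B$, and each pair of them lies in a facet through $a$. So some facet $H$ contains $a,x_1,x_2,x_3$. The flat triangle $\conv\{x_1,x_2,x_3\}$ then lies in the polygon $B\cap H$. It contains no further anchor, so the other side of its boundary does, because $h\geq 4$. Hence our region is this flat triangle. It follows that the facets through $a$ cover $\partial B$.

For a $2$-face $R$ of $B$, let $H_R$ be the other facet containing it. We have shown that $a\in H_R$. Every vertex of $B$ lies in three of these facets, and is therefore adjacent to $a$. If $R$ and $R'$ share an edge $xy$, then $H_R\cap H_{R'}$ is a $2$-face containing the edges $xy$, $xa$ and $ya$, so it is the triangle $xya$. These triangles and $R$ form a $2$-sphere in $\partial H_R$. Hence $H_R$ is the pyramid over $R$ with apex $a$. Now every facet sharing a $2$-face with $B$ or with some $H_R$ is again one of these. So there are no other facets, and $P$ is the pyramid over $B$.
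\end{proof}

\subsection{Absorbing a tetrahedron}
When there are only three anchors, a tetrahedron can be merged into its neighbor.

\begin{lemma}\label{lem:absorb}
Let $P$ be tight. Let $F$ be a tetrahedral facet with vertices $a,x_1,x_2,x_3$, and let $B$ be the other facet on the triangle $t=x_1x_2x_3$. Suppose that $x_1,x_2,x_3$ are the only anchors of $(a,B)$. Then there is a tight sphere $P'$ with the same vertices and facets as $P$, except that $F$ and $B$ are replaced by $B':=F\cup B$. Every edge of $P'$ is an edge of $P$.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the sides of $t$, and let $G_k\ne F$ be the facet on the triangle spanned by $a$ and $e_k$. Erase $t$, uniting $F$ and $B$ into the ball $B'$. The face $B\cap G_k$ is either $e_k$ or a $2$-face. In the second case $F,B,G_k$ are the only facets around $e_k$. We then erase $e_k$ too, uniting $F\cap G_k$ and $B\cap G_k$ into a disk. The result $P'$ is a regular CW decomposition of $S^3$, and we must check that its cells intersect in cells.

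Call a cell of $P$ \emph{old} if it has been neither erased nor united with another one. An erased or united cell lies in at most one old cell, which is then some $G_k$. So two old cells are disjoint or meet in an old cell. Next consider
\[
K\cap B'=(K\cap F)\cup(K\cap B)
\]
for an old cell $K$.
\begin{itemize}
\item If $K=G_k$, this is the triangle $F\cap G_k$ or the disk that replaced it.
\item If $a\notin K$, then $K\cap F\subset t$, so $K\cap B'=K\cap B$.
\item If $a\in K$ and $K$ is none of the $G_k$, then $K\cap B\subset t$, so $K\cap B'=K\cap F$. Indeed, if $K$ is a facet, it cannot contain two anchors, and Lemma~\ref{lem:anchors}(i) applies. Otherwise $K$ lies in two facets through $a$, and all vertices of $K\cap B$ are anchors.
\end{itemize}
In the last two cases $K\cap B'$ is a face of $P$ inside $K$, so it is old or empty. Finally, each new disk equals $B'\cap G_k$. Every intersection involving such a disk thus reduces to the cases already treated.

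So $P'$ is a sphere. It has one facet and three incidences fewer than $P$, and is therefore tight.
\end{proof}

\begin{example}
The vertices of the $4$-dimensional hypersimplex are the pairs $ij$ from $\{1,\dots,5\}$. For each $k$, the pairs containing $k$ form a tetrahedral facet, and those avoiding $k$ form an octahedral one. Thus $g_2=50-60+10=0$. Let $a=12$, and let $B$ be the octahedron avoiding $1$. The anchors are $23,24,25$. So the tetrahedron $\{12,23,24,25\}$ can be absorbed into $B$, and the hypersimplex is a folding of a tight sphere with nine facets.
\end{example}

\subsection{Small facets}

\begin{proposition}\label{prop:small}
Let $P$ be a tight sphere that has a facet with at most five vertices. Then $P$ is a pyramid, or has a missing tetrahedron, or is a folding of a tight sphere.
\end{proposition}

\begin{proof}
Assume that $P$ is not a pyramid and has no missing tetrahedron. By Lemma~\ref{lem:anchors}(ii), no pair has more than three anchors. The small facet $F$ is a square pyramid, a tetrahedron, or a bipyramid over a triangle.

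A square pyramid is impossible, since its apex and the other facet on its base would have four anchors. If $F$ is a tetrahedron, Lemmas~\ref{lem:absorb} and~\ref{lem:recognize} show that $P$ is a folding of a tight sphere.

So let $F$ be a bipyramid with equator $x_1x_2x_3$ and apices $p,q$. Let $B$ be the other facet on the triangle $px_1x_2$. The anchors of $(x_3,B)$ are $p,x_1,x_2$. We will absorb $F$ into $B$ in two steps.

The equator is a cut triangle. Folding along it creates no edge and divides $F$ into tetrahedra $F_1\ni p$ and $F_2\ni q$. It does not change the anchors of $(x_3,B)$. By Lemma~\ref{lem:absorb} we can absorb $F_1$, and we get a tight sphere $P_1$ with the facet $B_1=B\cup F_1$. In $P_1$, the tetrahedron $F_2$ meets $B_1$ in the equator.

We claim that $x_1,x_2,x_3$ are the only anchors of $(q,B_1)$ in $P_1$. Otherwise the graph $\Theta$ of this pair is maximal planar on at least four vertices, by Lemma~\ref{lem:anchors}(i). So $x_3$ has a neighbor $z\notin\{x_1,x_2\}$ in $\Theta$. Note that $z$ is a vertex of $B$. Some facet $H$ of $P_1$ contains $q$, $x_3$ and $z$. It is neither $F_2$ nor $B_1$, so it is a facet of $P$ other than $F$.

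Now apply Lemma~\ref{lem:anchors}(i) to $(x_3,B)$ in $P$. Either $H\cap B=\{z\}$ is an anchor, and then $z=p$, or $H$ contains two of $p,x_1,x_2$. The facet $H$ cannot contain the whole equator, so $p\in H$ in both cases. But $F$ is the only facet of $P$ containing $p$ and $q$. This contradiction proves the claim.

We can therefore absorb $F_2$ as well. The result is a tight sphere in which $F$ and $B$ have been replaced by $F\cup B$, and all of whose edges are edges of $P$. By Lemma~\ref{lem:recognize}, $P$ is its folding along $px_1x_2$.
\end{proof}

\begin{theorem}\label{thm:comb}
A sphere is tight if and only if it is constructible.
\end{theorem}

\begin{proof}
Constructible spheres are tight by \eqref{eq:g2}, Lemma~\ref{lem:fold} and \eqref{eq:add}. For the converse we use induction on the pair $(n(P),f_0(P))$, ordered lexicographically.

The vertex--facet incidence graph of a tight sphere $P$ has $n(P)$ nodes and $3n(P)-10$ edges, so some node has degree at most five. If $P$ has a facet with at most five vertices, put $P^*:=P$. Otherwise let $P^*$ be the dual of $P$. It then has such a facet, and it has no simple vertex. In either case it suffices to show that $P^*$ is constructible, and Proposition~\ref{prop:small} applies to $P^*$.

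If $P^*$ is a pyramid, we are done. If it is a folding of a tight sphere, that sphere has smaller size and we use induction. If it has a missing tetrahedron, then by Lemma~\ref{lem:missing} it is a gluing of two spheres. These are tight by Corollary~\ref{cor:nonneg}. They precede $P$ in our order, by the first assertion of Lemma~\ref{lem:missing} if $P^*=P$, and by the second one otherwise. So they are constructible, and hence so is $P^*$.
\end{proof}

\section{Convex realizations}\label{sec:real}

It remains to realize the constructible spheres. A folding will be realized by a small deformation of the entire polytope. For this reason we carry the independence of the incidence equations through the induction.

\subsection{Nonsingular realizations}
A \emph{realization} of a sphere $P$ assigns a vector $p_v\in\RR^5$ to each vertex and a linear form $\ell_F$ on $\RR^5$ to each facet, so that
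\[
\ell_F(p_v)=0\ \text{ if } v\in F,\qquad \ell_F(p_v)>0\ \text{ if } v\notin F .
\]
Homogenizing a convex polytope gives a realization of its boundary. The converse is also standard, and we include the proof.

\begin{lemma}\label{lem:convex}
In any realization of $P$, the vectors $p_v$ generate the cone over a $4$-polytope whose boundary is combinatorially equivalent to $P$.
\end{lemma}

\begin{proof}
The form $\sum_F\ell_F$ is positive on every $p_v$. So these vectors generate the cone over a polytope $Q$ of dimension at most $4$. For a face $G$ of $P$, the form $\sum_{F\supset G}\ell_F$ vanishes exactly at the vertices of $G$. This embeds the face lattice of $P$ into that of $Q$. Comparing lengths of chains shows that $\dim Q=4$ and that dimensions are preserved. In both lattices every interval of length two has two middle elements. Hence the flags of $Q$ that come from $P$ are closed under changing one face. Any two flags of $Q$ are connected by such changes, so the embedding is onto.
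\end{proof}

We call a realization \emph{nonsingular} if the map
\[
\Phi\colon(p,\ell)\longmapsto\bigl(\ell_F(p_v)\bigr)_{v\in F}\in\RR^{f_{03}}
\]
has surjective differential there. Equivalently, there is no nonzero family of scalars $(\lambda_{vF})_{v\in F}$ with
\begin{equation}\label{eq:lambda}
\sum_{v\in F}\lambda_{vF}\,p_v=0\ \text{ for all }F,\qquad
\sum_{F\ni v}\lambda_{vF}\,\ell_F=0\ \text{ for all }v .
\end{equation}
Exchanging vectors and forms turns a nonsingular realization of $P$ into one of its dual.

\subsection{The three constructions}
The first lemma is essentially Steinitz's ordering argument.

\begin{lemma}\label{lem:realpyr}
Every realization of a pyramid over a $3$-polytope is nonsingular.
\end{lemma}

\begin{proof}
Let $a$ be the apex and $B$ the base, and let $\lambda$ satisfy \eqref{eq:lambda}. The pairs $(v,F)$ with $v\ne a$, $F\ne B$ and $\lambda_{vF}\ne0$ form a subgraph of the vertex--face incidence graph of $B$, which is planar and bipartite. If this subgraph has an edge, it has a node of degree $1$, $2$ or $3$. By duality we may assume that this node is a facet $F$. Then \eqref{eq:lambda} gives a linear dependence among the apex and at most three vertices of the polygon $F\cap B$, which is impossible. So the subgraph has no edges. The equations \eqref{eq:lambda} now give $\lambda_{aF}=0$ and $\lambda_{vB}=0$ as well.
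\end{proof}

\begin{lemma}\label{lem:realfold}
If $P$ has a nonsingular realization, then so does every folding of $P$.
\end{lemma}

\begin{proof}
Let $t=\{u_1,u_2,u_3\}$ be the cut triangle and $B$ its facet. Let $B_1,B_2$ be the two parts, with vertex sets $C_1\cup t$ and $C_2\cup t$. Fix a vertex $w\notin B$, and consider the linear form
\[
m(x):=\pm\det(p_{u_1},p_{u_2},p_{u_3},p_w,x),
\]
which depends smoothly on $p$. It vanishes on $t$. By Lemma~\ref{lem:fold}(i), we can choose the sign so that in the given realization $m$ is positive on $C_1$ and negative on $C_2$.

Let $\Phi_\varepsilon$ be the map $\Phi$ of $P$, with the coordinate $\ell_B(p_v)$ replaced by $\ell_B(p_v)+\varepsilon m(p_v)$ for each $v\in C_2$. The map $\Phi_0$ is a submersion at the given realization. By the implicit function theorem, for small $\varepsilon>0$ there is a zero of $\Phi_\varepsilon$, arbitrarily close to that realization, at which $\Phi_\varepsilon$ is a submersion. At this zero put
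\[
\ell_{B_1}:=\ell_B,\qquad \ell_{B_2}:=\ell_B+\varepsilon m .
\]
All incidence equations of the folding hold. For $v\in C_1$ we have $\ell_{B_2}(p_v)=\varepsilon m(p_v)>0$. For $v\in C_2$ we have $\ell_{B_1}(p_v)=-\varepsilon m(p_v)>0$. The other strict inequalities hold by continuity. So this is a realization.

Consider the differential of the incidence map of the folding. Varying $(p,\ell)$ while keeping the two displayed formulas, we see that its image contains every vector whose coordinates at $(u_i,B_1)$ and $(u_i,B_2)$ agree for $i=1,2,3$. Varying $\ell_{B_2}$ alone changes these three differences arbitrarily, because the $p_{u_i}$ are linearly independent. Hence the differential is surjective.
\end{proof}

\begin{lemma}\label{lem:realglue}
If $P_1$ and $P_2$ have nonsingular realizations, then so does every gluing of them.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_4$ be the vertices of the common tetrahedron $T$. Let $G_i^j\ne T$ be the facet of $P_j$ on the triangle opposite to $u_i$. Put $\varepsilon_i=0$ if $G_i^1$ and $G_i^2$ are united, and $\varepsilon_i=1$ otherwise. Denote the coordinates of $\RR^5$ by $y_1,\dots,y_4,z$, and the unit vectors by $e_1,\dots,e_5$.

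In each realization, the forms of $T$ and of its four neighbors are linearly independent. After linear transformations and rescaling we may assume that $p_{u_i}=e_i$ in both realizations, and that these five forms are
\[
\ell_{G_i^1}=y_i,\quad \ell_T=z\quad\text{for }P_1,\qquad
\ell_{G_i^2}=y_i+\varepsilon_iz,\quad \ell_T=-z\quad\text{for }P_2 .
\]
We keep all vectors and all forms except those of $T$, and check the signs.

Any other facet of $P_j$ has a form $\sum_i c_i\ell_{G_i^j}+c\,\ell_T$. Evaluating at $e_i$ gives $c_i\ge0$. Moreover $c<0$, since a facet inequality is not a nonnegative combination of other ones. The vertices of $P_2$ outside $T$ satisfy $z<0$ and $y_i\ge\varepsilon_i|z|$. So all these other forms of $P_1$ are positive on them, and so is $y_i$ whenever $\varepsilon_i=1$. The vertices of $P_1$ outside $T$ satisfy $z>0$ and $y_i\ge0$, and the same conclusion follows for the forms of $P_2$. Finally, if $\varepsilon_i=0$, then $y_i$ is nonnegative on all vertices and vanishes exactly on those of $G_i^1\cup G_i^2$. We thus have a realization of the gluing.

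To prove that it is nonsingular, prescribe the values of the differential at all incidences. By assumption, we can attain them on $P_1$ by a variation $\delta^1$ and on $P_2$ by a variation $\delta^2$. We must make these agree on the shared vertices and facets. Put
\[
\alpha_k:=(\delta^1-\delta^2)p_{u_k},\qquad
\beta_i:=\delta^1\ell_{G_i^1}-\delta^2\ell_{G_i^2}\quad\text{for }\varepsilon_i=0 .
\]
The shared incidences give $y_i(\alpha_k)+\beta_i(e_k)=0$ for $k\in\{1,\dots,4\}\setminus\{i\}$.

Choose a linear map $A$ of $\RR^5$ with $Ae_k=\alpha_k$ for $k\le4$, and with $y_i(Ae_5)=-\beta_i(e_5)$ whenever $\varepsilon_i=0$. Then $\beta_i+y_i\circ A$ vanishes on every unit vector except possibly $e_i$, so it is a multiple of $y_i$. The variation $\delta p=Ap$, $\delta\ell=-\ell\circ A$ lies in the kernel of the differential for $P_2$, and so does the rescaling of any single form. Adding this variation and suitable rescalings to $\delta^2$ makes it agree with $\delta^1$ on all shared data.
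\end{proof}

\subsection{The proofs of Theorems~\ref{thm:class} and~\ref{thm:steinitz}}

\begin{proof}[Proof of Theorem~\ref{thm:steinitz}]
A sphere with $g_2=0$ is constructible by Theorem~\ref{thm:comb}. Pyramids over $3$-polytopes have realizations by Steinitz's theorem, and these are nonsingular by Lemma~\ref{lem:realpyr}. The existence of a nonsingular realization is preserved by duality, and by foldings and gluings according to Lemmas~\ref{lem:realfold} and~\ref{lem:realglue}. Lemma~\ref{lem:convex} turns the realization into a convex polytope.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The equivalence is Theorem~\ref{thm:comb} applied to the boundary of the polytope. Every constructible sphere is tight, and hence polytopal by Theorem~\ref{thm:steinitz}.
\end{proof}

Near the realization that we have constructed, the realizations modulo rescaling of the vectors and forms make up a manifold of dimension $4(f_0+f_3)-f_{03}=f_0+f_3+10$. Our argument does not decide whether every realization of an elementary $4$-polytope is nonsingular, nor whether there is always one with rational coordinates.

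\end{document}
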